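\documentclass[aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}

\title{Fate of the $\text{SO}(2N)$-breaking transition in the Gross-Neveu model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mean-field theory predicts that the Gross-Neveu model of $N$ Dirac fermions in $2+1$ dimensions breaks $\text{SO}(2N)$ to $\text{SO}(N)\times\text{SO}(N)$ at repulsive coupling. In its extension to $L$ flavors the corresponding fixed point is thought to become spurious below some $L_c\propto N$, which has been read as a sign of a first-order transition at $L=1$. We revise this picture. An exact duality $L\leftrightarrow 2N$ lets us solve the one-loop fixed-point equations and show that the fixed point has a diverging susceptibility for all $N,L\geq2$: below $L_c$ it belongs to an order parameter of $\text{SO}(L)$. In $2+\epsilon$ dimensions we derive a sum rule which, at leading order, forces a mass susceptibility to diverge at every interacting four-fermion fixed point, whatever the symmetry. For $L=1$ we prove, without any expansion and in the thermodynamic limit, that the tensor order parameter per flavor of the single-cone lattice Hamiltonian with on-site interaction vanishes as $N\to\infty$, uniformly in the coupling. In this limit the mean-field ordered phase is reached neither continuously nor by a first-order transition.
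\end{abstract}

\maketitle

The Gross-Neveu model \cite{gn} is the standard setting for mass generation by interacting Dirac fermions, and in $2+1$ dimensions its relatives describe semimetal-insulator transitions in graphene \cite{graphene}. With $N$ two-component Dirac fermions it has an $\text{SO}(2N)$ symmetry, under which the mass terms form a singlet and a traceless symmetric tensor \cite{so8}. Attraction condenses the singlet. For repulsion, a Fierz identity and mean-field theory predict condensation of the tensor beyond a coupling $g_{c2}$ that stays finite at large $N$ \cite{so8}. This solution has recently been extended to a finite singlet mass \cite{schneider}.

Han and Herbut \cite{hh} studied fluctuations at this transition by introducing $L$ flavors. At one loop they found that the symmetric-tensor critical point loses its diverging susceptibility below $L_c\approx0.35N$. They concluded that it is then unphysical, and that the transition at $L=1$ is probably first-order. Hawashin and Uetrecht \cite{hu} found the same loss in $2+\epsilon$ dimensions, at $L_c\approx0.56+1.48N$. Near four dimensions the critical point instead annihilates with another fixed point \cite{gny1,gny2}. Monte Carlo simulations of a honeycomb-lattice model show a first-order transition that strengthens with $N$ \cite{qmc}.

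Two questions are left open. The susceptibilities computed in Refs.~\cite{hh,hu} are all singlets of $\text{SO}(L)$, so they do not decide whether the fixed point is spurious. Also, none of the expansions is controlled at $L=1$ in $2+1$ dimensions. In this paper we first show that for $L\geq2$ the fixed point changes its order parameter and keeps a diverging susceptibility. We then treat $L=1$ rigorously at large $N$.

Let $\phi_{ak}$ be two-component Majorana fields, with $a=1,\dots,M$, $M=2N$, and $k=1,\dots,L$. The theory of Ref.~\cite{hh} is
\begin{align}
\mathcal L_0&=\tfrac12\,\phi_{ak}^\intercal(\partial_\tau-i\sigma_1\partial_1-i\sigma_3\partial_2)\phi_{ak},\\
\mathcal L_1&=\frac{g_1}{4}I_1-\frac{g_2}{4(N+1)}I_2-\frac{g_3}{12N}I_3,
\end{align}
with $I_1=(\phi_k^\intercal\,\mathbb I\otimes\sigma_2\phi_k)^2$, $I_2=(\phi_k^\intercal\,\mathbb S_b\otimes\sigma_2\phi_k)^2$, and $I_3=(\phi_k^\intercal\,\mathbb A_b\otimes\sigma_2\sigma_\mu\phi_k)^2$. The Hermitian matrices $\mathbb S_b$ and $\mathbb A_b$ are orthogonal bases of the traceless symmetric and the antisymmetric $M\times M$ matrices, with $\tr\mathbb S_b^2=\tr\mathbb A_b^2=M$ for each $b$. For $L=1$ this is the canonical model with $g=g_1+g_2+g_3$. The momentum-shell flow is \cite{hh}
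\begin{equation}
\begin{aligned}
\dot g_1&=-g_1-4(LN-1)g_1^2-4(2N-1)(g_2+g_3)g_1+\tfrac{8(2N-1)}{9N}g_3^2,\\
\dot g_2&=-g_2+\tfrac{4(NL-N+1)}{N+1}g_2^2+4(g_1+g_3)g_2-\tfrac{8N}{3}g_2g_3-\tfrac{8(N^2-1)}{9N}g_3^2,\\
\dot g_3&=-g_3-\tfrac{4(L+1)+28(N-1)}{9}g_3^2+4(g_1+g_2)g_3-\tfrac{4N^2}{N+1}g_2^2-\tfrac{16N}{3}g_2g_3 .
\end{aligned}\label{eq:old}
\end{equation}
The source of a bilinear has scaling dimension $1+x$, and its susceptibility diverges if $\gamma/\nu=2x-1>0$. For the tensor and the nematic (current) bilinears of $\text{SO}(2N)$ \cite{hh},
\begin{equation}
x_2=2g+\tfrac{4N(L-1)}{N+1}g_2,\qquad x_3=-\tfrac23g-\tfrac49(L-1)g_3 .
\end{equation}

The two flavor indices in fact enter on an equal footing. Write $(12)=\phi_1^\intercal\sigma_2\phi_2=(21)$, and define
\begin{equation}
O_0=(ak,ak)(bl,bl),\qquad O_M=(ak,bk)(al,bl),\qquad O_L=(ak,al)(bk,bl).
\end{equation}
The standard Fierz identities read $(12)(34)+(13)(24)+(14)(23)=0$ and $(\phi_1^\intercal\sigma_2\sigma_\mu\phi_2)(\phi_3^\intercal\sigma_2\sigma_\mu\phi_4)=(13)(24)-(14)(23)$. With the completeness of $\mathbb S_b$ and $\mathbb A_b$ they give $I_1=O_0$, $I_2=MO_M-O_0$, and $I_3=-M(O_M+2O_L)$. Therefore $\mathcal L_1=(uO_0+vO_M+wO_L)/4$, with
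\begin{equation}
u=g_1+\frac{g_2}{N+1},\qquad v=\frac{2g_3}{3}-\frac{2Ng_2}{N+1},\qquad w=\frac{4g_3}{3}.
\end{equation}
Exchanging the two indices of $\phi_{ak}$ is thus an exact duality,
\begin{equation}
(M,L;u,v,w)\longleftrightarrow(L,M;u,w,v).\label{eq:dual}
\end{equation}
In the new variables Eqs.~\eqref{eq:old} display it explicitly:
\begin{equation}
\begin{aligned}
\dot u&=-u-2(LM-2)u^2-2(2L-M-1)uv-2(2M-L-1)uw+2(v-w)^2,\\
\dot v&=-v+4uv-\left(2L+\tfrac{M-4}{3}\right)v^2+2(L+1)vw-\tfrac23(L+2)w^2,\\
\dot w&=-w+4uw-\left(2M+\tfrac{L-4}{3}\right)w^2+2(M+1)vw-\tfrac23(M+2)v^2.
\end{aligned}\label{eq:new}
\end{equation}
One-loop coefficients in this basis are polynomials in $M$ and $L$, so they also apply to odd $M$. From $x_3=-[2u-v+(L+1)w]/3$ the duality then yields the exponent $\tilde x_3$ of the nematic bilinear of $\text{SO}(L)$. The two exponents we need are
\begin{equation}
x_2=2u-(2L-1)v+(L+1)w,\qquad \tilde x_3=-\tfrac13\left[2u-w+(M+1)v\right].\label{eq:x}
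\end{equation}

We claim that \emph{for all $N\geq2$ and $L\geq2$ the symmetric-tensor fixed point of Eqs.~\eqref{eq:old} is real, has exactly one relevant direction, and satisfies}
\begin{equation}
x_2+\tilde x_3>1.\label{eq:res1}
\end{equation}
At least one of the two susceptibilities therefore diverges. To see this, set $r=w/v$ and $\alpha=-u/v$. The flow becomes triangular,
\begin{equation}
\dot r=\tfrac13 v f(r),\qquad \dot\alpha=v\,q(\alpha,r),\qquad \dot v=-v-v^2\left[4\alpha+T(r)\right],\label{eq:tri}
\end{equation}
where
\begin{align}
f&=2(L+2)r^3-(7L+6M+2)r^2+(6L+7M+2)r-2(M+2),\\
q&=2LM\alpha^2+\left[\left(\tfrac73-4r\right)M-2L+\tfrac23+\tfrac23(L+2)r^2\right]\alpha-2(1-r)^2,\\
T&=2L+\tfrac13(M-4)-2(L+1)r+\tfrac23(L+2)r^2 .
\end{align}
Now $f(0)<0$, $f(1/2)=3(L-2)/2$, and $f(2)=-12(M-2)<0$, while $f'(1/2)=M+4$ when $L=2$. Hence $f$ has three simple real roots. The smallest lies in $(0,1/2]$ and has $f'>0$. At this root $q$ has exactly one positive zero $\alpha$, where $\partial_\alpha q>0$. Since $T>0$, there is a fixed point at $v=-1/(4\alpha+T)<0$. Its eigenvalues are $vf'/3<0$, $v\,\partial_\alpha q<0$, and $+1$. It depends continuously on $L$. For $L\to\infty$ it has $r\to0$, $\alpha\to1/M$, and $g_2\simeq(N+1)/(4NL)$, so it is the symmetric-tensor point of Ref.~\cite{hh}. Equation \eqref{eq:x} gives there
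\begin{equation}
x_2+\tilde x_3-1=|v|\left[\tfrac23(1-4\alpha)+\left(L+\tfrac23\right)r-\tfrac23(L+2)r^2\right].
\end{equation}
For $0<r\leq1/2$ the last two terms add up to at least $2Lr/3$. For $M\geq4$ and $L\geq2$ we also have $q(1/4,r)\geq\frac12-\frac43r^2>0$, so that $\alpha<1/4$. This proves Eq.~\eqref{eq:res1}.

The solution also identifies what the fixed point turns into. For $N\to\infty$ at fixed $L$ one finds $r\to1/2$, $\alpha\to0$, and $\tilde x_3\to1$. The interaction is then proportional to $O_L+2O_M$, the square of the $\text{SO}(L)$ current. For $L=2$ the value $r=1/2$ is exact at every $N$. The symmetry is then enlarged to $\text{U}(2N)$, and the ``symmetric-tensor'' point is the Thirring critical point \cite{gies}. At $L=1$ the $\text{SO}(L)$ current has no components, and only there does this order parameter disappear.

When $L$ and $N$ are both large, $x_2=L(2-r)/T$, $\tilde x_3=M/(3T)$, and $f=0$ reads
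\begin{equation}
\frac ML=\frac{r(3-2r)(2-r)}{(2-3r)(1-2r)}.
\end{equation}
The conditions $x_2=1/2$ and $\tilde x_3=1/2$ become $M/L=6-2r^2$ and $M/L=6-6r+2r^2$, with the solutions $r=0.3677$ and $r=0.3403$. The tensor susceptibility thus diverges for $L>0.349N$, and the $\text{SO}(L)$ one for $L<0.477N$. The two ranges overlap. The dual of the second threshold is $L=8.38N$, which together with the first accounts for both slopes fitted in Ref.~\cite{hh}.

This calculation has the limitations of its scheme. One loop is uncontrolled for $L\sim N$, and the cutoff gives conserved currents a nonzero $x$. We therefore turn to $d=2+\epsilon$, where only masses are needed and the conclusion is far more general. Take any number of left- and right-moving Majorana fields $\xi_i$ and $\bar\xi_k$. Let $B_{ik}=i\xi_i\bar\xi_k$ be the mass bilinears, normalized by $\langle B_{ik}(z)B_{jl}(0)\rangle=\delta_{ij}\delta_{kl}/|z|^2$. The most general Hermitian, Lorentz-invariant quartic term is
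\begin{equation}
\mathcal L_1=-\frac{1}{8\pi}X_{ik,jl}B_{ik}B_{jl},
\end{equation}
where $X$ is a real symmetric matrix in the index pairs. Define crossing by $X^c_{ik,jl}=X_{il,jk}$. Fermi statistics lets us take $X^c=-X$, which also implies $\tr X=0$.

The leading-order flow follows from the terms $\propto1/|z|^2$ in the operator products \cite{cardy}, which arise from one left and one right contraction. There are four equal contractions of $BXB$ with $B$, which give $4XB$. There are sixteen of $BXB$ with itself, which give $16BX^2B=8B[X^2-(X^2)^c]B$. The coupling and the mass sources $h$ therefore obey
\begin{equation}
\dot X=-\epsilon X+X^2-(X^2)^c,\qquad \dot h=(1+X)h.\label{eq:eps}
\end{equation}
If $\epsilon x_n$ are the eigenvalues of $X$ at a fixed point, the susceptibility exponents are $\gamma_n/\nu=\epsilon(2x_n-1)$. Multiply the fixed-point equation by $X$ and take the trace, as is done for scalar theories \cite{rychkov}. Crossing only permutes matrix elements, so $\tr[X(X^2)^c]=\tr[X^cX^2]=-\tr X^3$. We obtain $\epsilon\tr X^2=2\tr X^3$, that is,
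\begin{equation}
\sum_n x_n^2\,(2x_n-1)=0,\qquad \sum_nx_n=0.\label{eq:sum}
\end{equation}
If all $x_n\leq1/2$, the first equation forces $x_n\in\{0,1/2\}$, and the second then forces $X=0$. Hence \emph{at leading order in $\epsilon$ every interacting fixed point has a mass bilinear with a diverging susceptibility.} This holds for any symmetry and any number of fermions, and in particular below the threshold of Ref.~\cite{hu}.

To find the divergent channel in the present theory, let $\Pi$ be the transposition of an $n\times n$ matrix $h$, and let $Kh=(\tr h)\mathbb I$. Then $K^2=nK$, $K\Pi=\Pi K=K$, and crossing exchanges $K$ and $\Pi$. With the first factor referring to $\text{O}(M)$ and the second to $\text{O}(L)$, the invariant couplings are
\begin{equation}
X/\epsilon=p_0(K\otimes K-\Pi\otimes\Pi)+p_1\,1\otimes(K-\Pi)+p_2\,(K-\Pi)\otimes1+p_3(\Pi\otimes K-K\otimes\Pi).
\end{equation}
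For large $L\sim M$ the coupling $p_0=O(1/LM)$ drops out of the other three fixed-point equations, which are
\begin{equation}
p_1=L(p_1^2+p_3^2),\qquad p_2=M(p_2^2+p_3^2),\qquad p_3=2(Lp_1+Mp_2)p_3.
\end{equation}
The tensor point has $p_3>0$. With $t=Lp_1\in(0,1/2)$ it satisfies $(L/M)^2=t(1-t)/(\frac14-t^2)$. The eigenvalues for the $\text{SO}(2N)$-tensor mass and for the $\text{SO}(L)$-adjoint pseudoscalar mass are
\begin{equation}
x_{\rm sym}=L(p_1+p_3)=t+\sqrt{t(1-t)},\qquad
\tilde x_{\rm adj}=M(p_2+p_3)=\tfrac12-t+\sqrt{\tfrac14-t^2}.
\end{equation}
The first exceeds $1/2$ for $L>2N/\sqrt{2\sqrt2-1}=1.479N$, which is the closed form of the slope fitted in Ref.~\cite{hu}. The second does so for $L<2N\sqrt{2\sqrt2-1}=2.704N$. Again the ranges overlap.

The threshold $L_c$ thus marks a change of order parameter, and the nature of the transition at $L=1$ has to be found by other means. We now study this case as a Hamiltonian problem. Take an open $\ell\times\ell$ square lattice with $V=\ell^2$ sites and the SLAC derivative \cite{slac}. It gives a single cone per flavor, with exactly linear dispersion for $k\in[-\pi,\pi]^2$. The $\text{O}(2N)$ symmetry and the Fierz identities are preserved, and frequencies are not cut off. Combining the two components of $\phi_a$ into one complex fermion $c_a$, the canonical model is
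\begin{equation}
H=H_0+g\sum_iQ_i^2,\qquad
H_0=\frac12\sum_{a,i,j}\left(\Delta_{ij}c_{ia}^\dagger c_{ja}^\dagger+\text{H.c.}\right),\qquad
Q_i=\sum_{a=1}^{M}\left(n_{ia}-\tfrac12\right).\label{eq:H}
\end{equation}
The antisymmetric matrix $\Delta$ is the Fourier transform of $k_1+ik_2$. Thus $|\Delta_{ij}|=1/|i-j|$ for distinct sites in a common row or column, $\Delta_{ij}=0$ otherwise, and $\sum_j|\Delta_{ij}|^2<9$. We will need the Brillouin-zone averages $\kappa=\overline{|k|}\approx2.404$ and $\chi=\overline{1/|k|}\approx0.561$.

After a flavor rotation any component of the tensor order parameter can be written as
\begin{equation}
m=\frac1{NV}\sum_{i,a}s_a\left\langle n_{ia}-\tfrac12\right\rangle,\qquad\sum_as_a=0,\quad|s_a|\leq1 .
\end{equation}
Let $E_0$ be the ground-state energy. Define $m_*(N,g)$ as the largest limiting value of $|m|$, for $V\to\infty$ at fixed $N$ and $g$, in states of energy $E_0+o(V)$. These include the states selected by an infinitesimal symmetry-breaking field. In the Hartree-Fock approximation $m$ becomes nonzero at $g_{c2}=1/\chi$ and tends to unity at strong coupling, independently of $N$. In contrast, we will prove that \emph{for all $N\geq2$ and $g>0$}
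\begin{equation}
m_*^2\leq1.75\sqrt{g/N},\qquad\qquad m_*^{42}\leq Ce^{CN/g}N^{-1/6}.\label{eq:two}
\end{equation}
Here and below $C$ and $c$ are positive numerical constants whose values may change from line to line. Using the first bound for $g\leq12CN/\ln N$ and the second otherwise, we obtain
\begin{equation}
\sup_{g>0}\,m_*(N,g)\leq C(\ln N)^{-1/4}.\label{eq:main}
\end{equation}
The reason is that tensor order makes the flavor-averaged state mixed, and at large $N$ a mixed state can always lower its energy by a flavor-singlet distortion. The proof has four steps.

First, we show that the slave-rotor representation \cite{florens} gives the exact $E_0$ even without its constraint. Attach to each site an angle $\theta_i$ with $J_i=-i\partial/\partial\theta_i$, and set
\begin{equation}
H'=g\sum_iJ_i^2+UH_0U^\dagger,\qquad U=e^{i\sum_i\theta_iQ_i}.
\end{equation}
$U$ is periodic because $Q_i$ is an integer. The operator $U^\dagger H'U=H_0+g\sum_i(Q_i+J_i)^2$ is a direct sum over integer values of the $J_i$, and the block $J=0$ is $H$. A Trotter decomposition and a Hubbard-Stratonovich transformation write the partition function of a block as a limit of Gaussian averages of $e^{i\sum_{i,\tau}\sigma_{i\tau}J_i}z(\sigma)^{2N}$. Here $z$ is the single-flavor trace of a product of kinetic factors and factors $e^{i\sigma_{i\tau}(n_i-1/2)}$. The antilinear automorphism $c\to ic^\dagger$ leaves every factor invariant and conjugates the trace. So $z$ is real, and $z^{2N}\geq0$. As in Ref.~\cite{kubo}, it follows that the partition function is largest for $J=0$ at every temperature. Hence $H'$ has ground-state energy $E_0$.

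Second, we use product trial states for $H'$. Describe one flavor by Majorana operators, $c_i=(\gamma_{i1}+i\gamma_{i2})/2$, and by the covariance matrix $\Gamma_{\mu\nu}=\frac i2\langle[\gamma_\mu,\gamma_\nu]\rangle$. The possible $\Gamma$ are precisely the real antisymmetric matrices of operator norm at most one, which we call admissible. In terms of the $2\times2$ blocks $\Gamma_{ij}$, the pair amplitudes are
\begin{equation}
F_{ij}=\langle c_i^\dagger c_j^\dagger\rangle=-\tfrac14\left[\tr(\sigma_1\Gamma_{ij})+i\tr(\sigma_3\Gamma_{ij})\right],\qquad\sum_j|F_{ij}|^2\leq\tfrac14.\label{eq:F}
\end{equation}
Putting all flavors in the same Gaussian state gives
\begin{equation}
E_0\leq\mathcal E(F),\label{eq:up}
\end{equation}
where $\mathcal E(F)$ is the lowest eigenvalue of the rotor Hamiltonian
\begin{equation}
h(F)=g\sum_iJ_i^2+M\sum_{i,j}\text{Re}\left[\Delta_{ij}F_{ij}e^{i(\theta_i+\theta_j)}\right].
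\end{equation}
Choose the free ground state for $F$. For each rotor choose the square root of a periodized Gaussian of variance $s$, so that $\langle e^{i\theta}\rangle=e^{-s/2}$ and $\langle J^2\rangle\leq1/(4s)$. For $V\to\infty$ the singular values of $\Delta$ are distributed as $|k|$ over the Brillouin zone \cite{toeplitz}. Therefore
\begin{equation}
E_0/V\leq\min_s\left[\frac g{4s}-N\kappa e^{-s}\right]\leq-N\kappa+\sqrt{gN\kappa}.
\end{equation}
On the other hand, comparison with free fermions of masses $\mu s_a$ shows that in any state
\begin{equation}
\langle H_0\rangle/V-\mu Nm\geq-N\,\overline{\sqrt{k^2+\mu^2}}\geq-N\kappa-N\chi\mu^2/2.
\end{equation}
Taking $\mu=m/\chi$ and using $H\geq H_0$ gives $m_*^2\leq2\chi\sqrt{\kappa g/N}$. This is the first bound in Eq.~\eqref{eq:two}.

Third, we show that Eq.~\eqref{eq:up} is nearly saturated. We borrow the idea of conditioning on measurements from Ref.~\cite{brandao}. Take a state of energy $E_0+o(V)$ and map it by $U$ to a state of $H'$, which leaves $m$ unchanged. If $Y_i$ acts trivially on the rotor $i$, then $e^{i\theta_i}Y_i$ has no matrix elements within the subspace $J_i=0$. Hence
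\begin{equation}
|\langle e^{i\theta_i}Y_i\rangle|\leq2\|Y_i\|\langle J_i^2\rangle^{1/2}.\label{eq:Y}
\end{equation}
We have $UH_0U^\dagger=M\sum_i\text{Re}(e^{i\theta_i}Y_i)$ with $Y_i=M^{-1}\sum_{a,j}\Delta_{ij}e^{i\theta_j}c^\dagger_{ia}c^\dagger_{ja}$, and $\|Y_i\|^2\leq\sum_j|\Delta_{ij}|^2<9$. Since $E_0\leq\mathcal E(0)=0$, Eq.~\eqref{eq:Y} implies
\begin{equation}
V^{-1}\sum_i\langle J_i^2\rangle\leq(6M/g)^2+o(1).\label{eq:J}
\end{equation}

The pairs with $\Delta_{ij}\neq0$ and $|i-j|\leq R$ split into $4R$ sets of disjoint pairs. For $a=1,\dots,M$ in turn, choose at random one set and either the real or the imaginary part. Measure that part of $c^\dagger_{ia}c^\dagger_{ja}$ on all pairs of the set; the outcomes are $0$ or $\pm1/2$. Let $\hat F^a_{ij}=-\hat F^a_{ji}$ be $8R$ or $8iR$ times the outcome, respectively, and zero for unmeasured pairs. Let $\Gamma^a$ and $F^a$ describe flavor $a$ conditioned on the record of the earlier flavors. Denote the averages over $a$ by $\Gamma$, $F$, and $\hat F$, and the average over records by $\mathbb E$. The matrix $\Gamma$ is admissible. For the pairs within range $R$ the $\hat F^a_{ij}-F^a_{ij}$ are martingale differences, so $\mathbb E|\hat F_{ij}-F_{ij}|^2\leq4R/M$.

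The measured operators commute with the rotors and with the bilinears of other flavors. Consequently $\mathbb E\langle h(\hat F)\rangle$, taken in the final conditional state, equals the original $\langle H'\rangle$ without its terms of range greater than $R$. Restoring those terms and replacing $\hat F$ by $F$ produces errors $M\sum_i\text{Re}\langle e^{i\theta_i}Y_i\rangle$ with $\mathbb E\|Y_i\|^2\leq C(1/R+R^2/M)$. We take $R=\lceil M^{1/3}\rceil$ and use Eqs.~\eqref{eq:Y} and \eqref{eq:J} with the Cauchy-Schwarz inequality. This gives
\begin{equation}
\mathbb E\,\mathcal E(F)\leq\mathbb E\langle h(F)\rangle\leq E_0+C\frac{M^2}{g}M^{-1/6}V+o(V).\label{eq:low}
\end{equation}
Define $A=(1-\Gamma^\intercal\Gamma)/2$ and $p=V^{-1}\tr A\in[0,1]$, which measure how mixed $\Gamma$ is. In the Hilbert-Schmidt norm, $M^{-1}\sum_a\|\Gamma^a-\Gamma\|_2^2\leq2V-\|\Gamma\|_2^2=2pV$. Because $\sum_as_a=0$, we also have $m=(MV)^{-1}\mathbb E\sum_{i,a}s_a(\Gamma^a-\Gamma)_{i1,i2}$. Thus
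\begin{equation}
m^2\leq\mathbb E\,p.\label{eq:mp}
\end{equation}

Fourth, we lower $\mathcal E$ for any admissible $\Gamma$ with $p>0$. Since $A^2\leq A\leq1-|\Gamma|$, the matrix $\Gamma+A\Xi A$ is admissible whenever $\Xi$ is. For a pair of sites let $\Xi$ have only the blocks $\Xi_{ij}=-\Xi_{ji}=\sigma$, with $\sigma=\sigma_1$ or $\sigma_3$. Then $\delta\Gamma=A\Xi A$ has $\|\delta\Gamma\|_2\leq1/2$ and $\delta\Gamma_{ij}=A_{ii}\sigma A_{jj}-A_{ij}\sigma A_{ij}$. Put $a_i=\tr A_{ii}\in[0,1]$. From $\sigma_1A_{ii}\sigma_1+\sigma_3A_{ii}\sigma_3=a_i\mathbb I$ we get
\begin{equation}
\sum_{\sigma=\sigma_1,\sigma_3}\tr(\sigma\,\delta\Gamma_{ij})\geq a_ia_j-2\|A_{ij}\|_2^2 .\label{eq:pair}
\end{equation}

At least $pV/2$ sites have $a_i\geq p/2$. Call two of them compatible if $\|A_{ij}\|_2^2\leq p^2/16$. Since $\sum_j\|A_{ij}\|_2^2\leq1/2$, each is incompatible with at most $8/p^2$ others. Suppose that $r_0=\lceil72/p^3\rceil\leq\ell$, and cut the rows into at most $2V/r_0$ segments of at most $r_0$ sites. In each segment choose a maximal set of disjoint compatible pairs. The leftover sites of a segment are mutually incompatible, so there are at most $9/p^2$ of them, and at most $pV/4$ in total. We thus have at least $pV/8$ disjoint pairs. By Eqs.~\eqref{eq:F} and \eqref{eq:pair}, each has a choice of $\sigma$ with $|\delta F_{ij}|\geq p^2/64$. As $|\Delta_{ij}|\geq p^3/72$,
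\begin{equation}
|\Delta_{ij}\,\delta F_{ij}|\geq cp^5.\label{eq:p5}
\end{equation}

Fix one pair, and let $F'$ come from any admissible covariance matrix. Let $\psi>0$ be the ground state of $h(F')$, and let $W(\theta)=h(F'+\delta F)-h(F')$. The bound on $\|\delta\Gamma\|_2$ gives $|\nabla W|^2\leq CM^2$. We also need a lower bound on the variance of $W$ in the state $\psi$. By Eq.~\eqref{eq:F}, the potential terms of $h(F')$ that contain a given angle are bounded in total by $3M$. The kernel of $e^{-J^2}$ varies by a factor smaller than eight. The Feynman-Kac formula for $e^{-h(F')/g}$ therefore shows that changing one angle changes $\psi$ by at most a factor $K_0=8e^{6M/g}$. The distribution of $(\theta_i,\theta_j)$, conditioned on the other angles, is then at least $K_0^{-4}$ times the uniform one. Keeping only the Fourier modes $e^{\pm i(\theta_i+\theta_j)}$ of $W$ and using Eq.~\eqref{eq:p5}, we find
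\begin{equation}
\Var W\geq2K_0^{-4}M^2|\Delta_{ij}\,\delta F_{ij}|^2\geq cK_0^{-4}M^2p^{10}\equiv v_0 .
\end{equation}

Now use $[1\mp\eta(W-\langle W\rangle)]\psi$ as trial states for $h(F'\pm\delta F)$. For a real function $\varphi$ one has $\langle\varphi\psi|h(F')-\mathcal E(F')|\varphi\psi\rangle=g\langle|\nabla\varphi|^2\rangle$. Averaging over the two signs gives
\begin{equation}
\tfrac12\sum_\pm\mathcal E(F'\pm\delta F)-\mathcal E(F')\leq\frac{CgM^2\eta^2-2\eta\Var W}{1+\eta^2\Var W}.
\end{equation}
For $\eta>0$ the right-hand side decreases with $\Var W$, which we may therefore replace by $v_0$. With $\eta=v_0/(CgM^2)$, one of the two signs lowers $\mathcal E$ by at least $c\,e^{-CM/g}(M^2/g)p^{20}$.

Apply this to the pairs one after another, keeping $A$ fixed. The pairs are disjoint, so every signed sum of their matrices $\Xi$ is admissible, and so is every intermediate covariance matrix. Equation \eqref{eq:up} for the last one yields
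\begin{equation}
E_0\leq\mathcal E(F)-c\,e^{-CM/g}\frac{M^2}{g}\,p^{21}V+o(V).
\end{equation}
This also holds when $r_0>\ell$, since then $p^{21}<(72/\ell)^7$. Averaging over the records and comparing with Eq.~\eqref{eq:low} gives $\mathbb E\,p^{21}\leq Ce^{CM/g}M^{-1/6}+o(1)$. Equation \eqref{eq:mp} and Jensen's inequality now give the second bound in Eq.~\eqref{eq:two}, which completes the proof.

Equation \eqref{eq:main} covers couplings that grow arbitrarily with $N$. In the model \eqref{eq:H} any jump of the tensor order parameter per flavor must therefore vanish as $N\to\infty$. The suppression resembles the replacement of magnetic order by singlet bond order in large-$N$ antiferromagnets \cite{affleck,read}. It does not conflict with the simulations of Ref.~\cite{qmc}. Their interaction is a sum of squares of overlapping bond operators, whereas our first step uses commuting on-site charges. The comparison suggests that a strongly ordered phase at large $N$ depends on the lattice completion of the interaction. The exponents in our bounds are unlikely to be optimal. The bounds do not exclude a weak order that disappears only as $N\to\infty$, and they do not determine the order of a transition at a small $N$, such as that of graphene.

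In conclusion, the extended Gross-Neveu model has an exact duality between its two flavor groups. In the one-loop theory in $2+1$ dimensions, the symmetric-tensor critical point evolves with decreasing $L/N$ into a Thirring point of $\text{SO}(L)$, and it has a diverging susceptibility for all $N,L\geq2$. Near two dimensions the sum rule \eqref{eq:sum} excludes interacting fixed points without one altogether. For the canonical model in the form \eqref{eq:H}, fluctuations remove the mean-field $\text{SO}(N)\times\text{SO}(N)$ order at every repulsive coupling as $N\to\infty$.

\end{document}
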